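\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\bits}[1]{\mathtt{#1}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\DM}{\textsc{Dictionary Matching}}
\newcommand{\SN}{\textsc{String Nesting}}
\newcommand{\CI}{\textsc{Counting Inversions}}

\title{A Short Proof of the Hardness Hierarchy for the\\
$\bigO(n\sqrt{\log n})$ Complexity in the Word RAM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kempa and Kociumaka [STOC 2025] traced the $\bigO(n\sqrt{\log n})$ running time
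of many word RAM algorithms on $n$-word inputs to one problem, binary
Dictionary Matching with patterns of logarithmic length. We give a short,
self-contained proof of their three main theorems, with the same input formats
and the same time and space guarantees. It has two parts.
\begin{itemize}
\item We show that Dictionary Matching is equivalent to String Nesting and
reduces to counting inversions, without synchronizing sets or any algorithm for
periodic strings. A greedy sample of the text anchors almost every pattern, and
the remaining patterns are few enough to be tried at every offset.
\item We reduce Dictionary Matching to the parity of the LZ77 size, the number
of BWT runs, batched ISA and LPF queries, and the longest common factor. All
five reductions use one binary encoding and need no alphabet reduction. The BWT
case follows from a lemma on swapping two adjacent blocks of a string.
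\end{itemize}
The only algorithmic tools are table lookup and radix sort.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the word RAM~\cite{Hag98}, $n$ machine words can hold an array of $n$ small
integers or a binary string of length $\Theta(n\log n)$. For several basic
tasks on such inputs, the best known running time is $\bigO(n\sqrt{\log n})$.
They include
\begin{itemize}
\item counting inversions and offline orthogonal range counting~\cite{CP10},
\item computing the Burrows--Wheeler transform (BWT)~\cite{KK19} or the LZ77
factorization~\cite{KK24}, and
\item finding a longest common factor of two strings~\cite{CKPR21}.
\end{itemize}
Kempa and Kociumaka~\cite{KK25} explained this coincidence: a faster algorithm
for any of these tasks would also speed up \DM, the problem of deciding whether
a binary text contains one of many short patterns. Their proof is long. It uses
string synchronizing sets, a separate treatment of periodic patterns, sparse
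suffix sorting, several alphabet reductions, and a case analysis of the suffix
orders of two related strings. This raises a question.
\begin{center}
\fbox{\textbf{Question.} \emph{Does the hierarchy have a short proof from first principles?}}
\end{center}

\subsection{Our Results}

We give such a proof. The problems are defined in Section~\ref{sec:problems},
exactly as in~\cite{KK25}. Algorithms receive a bound $N\ge2$ on the input size
and run with word size $w$, where $1+\log N\le w=\bigO(\log N)$. We write
$\mathcal A\to\mathcal B$ for the following statement:
\begin{quote}
If all valid instances of $\mathcal B$ of size at most $N$ can be solved in
$\mathsf T(N)$ time and $\mathsf S(N)$ bits of space, then all valid instances
of $\mathcal A$ of size at most $N$ can be solved in $\bigO(\mathsf T(N))$ time
and $\bigO(\mathsf S(N))$ bits of space.
\end{quote}

\begin{theorem}[{\cite[Theorem~1.1]{KK25}}]\label{th:strings}
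$\DM\to\mathcal B$ holds whenever $\mathcal B$ is \textsc{LZ77 Parity},
\textsc{RLBWT Size}, \textsc{Batched ISA Queries}, \textsc{Batched LPF Queries},
or \textsc{Longest Common Factor}. This includes the non-overlapping variants
of LZ77 and LPF.
\end{theorem}

\subsection{Beyond String Problems}

The other two theorems concern an equivalent form of \DM\ and the step from
strings to arrays.

\begin{theorem}[{\cite[Theorem~1.2]{KK25}}]\label{th:equiv}
$\DM\to\SN$ and $\SN\to\DM$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{KK25}}]\label{th:inv}
$\DM\to\CI$.
\end{theorem}

All our reductions are deterministic, and no cited result is used as a black
box. The paper~\cite{KK25} also has auxiliary results, on alphabet reductions
and on the intermediate problems \textsc{Range Prefix Search} and
\textsc{Counting Colored Inversions}. Our proof bypasses them, and we do not
reprove them.

\subsection{Related Work}

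The closest work is~\cite{KK25}, and we know of no other proof of the three
theorems. Many of its ideas remain in ours:
\begin{itemize}
\item splitting patterns at text anchors, and shortening string pairs by
ranking their middle parts;
\item encoding symbols with markers, letting a match shift the LZ77 phrases by
one position, comparing the BWTs of two nearly equal strings, and the basic
form of the ISA, LPF, and common factor reductions;
\item viewing \SN\ geometrically and subtracting inversion counts;
\item the instances used in Lemma~\ref{lm:calls}.
\end{itemize}

Sampling positions by a smallest short substring goes back to
minimizers~\cite{SWA03,RHH04}. The variant that tests whether the smallest
substring is first or last, a greedy choice of the order, and the tabulation of
substring frequencies all appear in the construction of synchronizing
sets~\cite{KK19}; see~\cite{EK26} for a recent construction. A ratio rule like
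the one in Lemma~\ref{lm:greedy} is used by GreedyMini~\cite{GTK25}. Our set $H$
is a text-dependent relative of universal hitting sets~\cite{OPM17}.

Lemma~\ref{lm:swap} rests on the characterization of suffix order behind the
suffix array checker of Burkhardt and K\"arkk\"ainen~\cite{BK03}. The effect of
local changes to a BWT on the underlying string is also exploited
in~\cite{GLMR21,LP24}. The link between inversions and orthogonal range counting
is classical~\cite{CP10}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} gives the definitions, Section~\ref{sec:overview}
outlines what is new, and Section~\ref{sec:tools} collects routine facts.
Section~\ref{sec:anchors} constructs the anchors. Theorems~\ref{th:equiv},
\ref{th:strings}, and~\ref{th:inv} are then proved in Sections~\ref{sec:equiv},
\ref{sec:strings}, and~\ref{sec:inv}, respectively.

\section{Preliminaries}\label{sec:prelim}

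\subsection{Model of Computation}

All strings are binary and packed $w$ symbols to a word. Each string in a
collection occupies its own words, and lengths are part of the input. Space
includes the input and the output. We call $\bigO(N/\log N)$ time and words of
space \emph{linear}. Logarithms are binary. We assume that $N$ exceeds a
suitable constant, since brute force handles the other cases.

\subsection{Basic Definitions}

We write $S[i\dd j)=S[i]\cdots S[j-1]$, and $\varepsilon$ for the empty string.
A \emph{run} is a maximal block of equal symbols. In the lexicographic order
$\prec$, a string is larger than its proper prefixes.

The value $\mathrm{ISA}_S[j]$ is the rank of the suffix starting at $j$ among
the nonempty suffixes of $S$. The BWT of $S$ lists, for these suffixes in
increasing order, the symbol preceding each; for $S$ itself, it lists the last
symbol of $S$. The number of runs in the BWT is $r(S)$.

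The value $\mathrm{LPF}_S[j]$ is the length of the longest substring that starts
at $j$ and also at some earlier position. The LZ77 factorization cuts $S$ into
phrases from left to right, giving a phrase that starts at $j$ the length
$\max(1,\mathrm{LPF}_S[j])$. The number of phrases is $z(S)$. In the
\emph{non-overlapping} variants, the earlier occurrence must end before $j$.

\subsection{Problem Definitions}\label{sec:problems}

\begin{description}
\item[\normalfont\DM.] Given a text $T$ of length $n\ge2$ and a set of
$k=\floor{n/\log n}$ patterns of length $m=2\floor{\log n}$, decide whether some
pattern occurs in $T$. The size is $n+km$.

\item[\normalfont\SN.] Let $k\ge2$ and $m=2\floor{\log k}$. We are given a set
of $k$ \emph{points} $(X,Y)$, which are string pairs with $|X|=|Y|=m$, and a set
of $k$ \emph{queries} $(A,B)$ with $|A|+|B|=m$. Decide whether some query
\emph{nests} in some point, meaning that $A$ is a suffix of $X$ and $B$ is a
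prefix of $Y$. The size is $3km$.

\item[\normalfont\textsc{LZ77 Parity}, \textsc{RLBWT Size}.] Given a nonempty
string $S$, compute $z(S)\bmod2$ or $r(S)$, respectively. The size is $|S|$.

\item[\normalfont\textsc{Batched ISA Queries}, \textsc{Batched LPF Queries}.]
Given $S$ with $|S|\ge2$ and a list of exactly $\floor{|S|/\log|S|}$ positions,
report $\mathrm{ISA}_S$ or $\mathrm{LPF}_S$ at these positions, one answer per
word. The size is $|S|$.

\item[\normalfont\textsc{Longest Common Factor}.] Given $S_1$ and $S_2$, compute
the maximum length of a common substring. The size is $|S_1|+|S_2|$.

\item[\normalfont\CI.] Given an array $A[1\dd n]$ with entries in $[0\dd n)$,
one per word, count the pairs $i<j$ with $A[i]>A[j]$. The size is $(n+1)w$.
\end{description}

\section{Technical Overview}\label{sec:overview}

\paragraph{Anchors.}
To pass from \DM\ to \SN, one selects $\bigO(N/\log N)$ anchors in the text and
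splits each pattern so that, in an occurrence, the split falls on an anchor. A
rule that selects few positions by their surroundings cannot cover periodic
regions. For this reason, \cite{KK25} matches periodic patterns by separate
algorithms. We observe that a pattern may be split at \emph{all} $m$ positions,
and then the multiples of $m$ serve as its anchors. This costs a factor of $m$,
but a counting argument shows that only $N^{1/4+o(1)}$ strings of length $m$
escape our rule. So the periodic case needs no algorithm at all.

\paragraph{String problems.}
We encode the patterns so that no accidental occurrences arise when they are
concatenated. Each gadget is then described by the few bits on either side of
each copy of a pattern. For the BWT, we do not compare suffixes case by case.
We show instead that a suitable swap of two blocks preserves the local condition
that characterizes the suffix order, and so changes just three consecutive
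entries of the BWT.

\paragraph{Inversions.}
One identity expresses the number of nestings through four inversion counts.

\section{Tools}\label{sec:tools}

Strings of length $\bigO(\log N)$ can be extracted, concatenated, compared,
reversed, and converted to or from integers in constant time. This needs only
shifts and tables indexed by $\floor{\frac12\log N}$ bits. Such a table also
applies a fixed morphism to a string of length at most $N$ in linear time.
Radix sort with digits of $\floor{\frac12\log N}$ bits sorts $\bigO(N/\log N)$
keys of $\bigO(\log N)$ bits in linear time. It lets us remove duplicates and
replace keys by their ranks.

An instance of \DM\ or \SN\ of size at most $N^{1/3}$ can be solved by comparing
all pairs, in $\bigO(N^{2/3})$ time. We therefore consider only larger instances.
They satisfy
\begin{equation}\label{eq:m}
  \tfrac12\log N\le m\le2\log N,
\end{equation}
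and hence $k=\bigO(N/\log N)$. From now on, a \emph{call} to a problem means
solving a valid instance of size at most $N$.

\begin{lemma}\label{lm:calls}
Let $\mathcal B$ be a problem from Section~\ref{sec:problems}. If $\mathcal A$
can be solved in linear time and space plus $\bigO(1)$ calls to $\mathcal B$,
then $\mathcal A\to\mathcal B$.
\end{lemma}
\begin{proof}
We obtain $\bigO(N/\log N+\mathsf T(N))$ time and $\bigO(N+\mathsf S(N))$ bits.
It remains to find an instance of $\mathcal B$ on which $\Omega(N/\log N)$ words
must be read or written. For batched queries, the output on a string of length
$N$ is that large. In each case below, every change listed alters the answer.
\begin{itemize}
\item \DM: take $T=\zero^{\floor{N/3}}$ and a dictionary without $\zero^m$.
Replace any pattern by $\zero^m$.
\item \SN: take $k=\floor{N/(6\log N)}$ points $(\zero^m,Y)$ and $k$ queries
$(A,\varepsilon)$ with $A\ne\zero^m$. Replace any $A$ by $\zero^m$.
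\item \textsc{RLBWT Size}, \textsc{Longest Common Factor}, \CI: take $\zero^N$,
the pair $(\zero^{N-1},\one)$, or an array of $\floor{N/w}-1$ zeros,
respectively. Change any zero but the last to a one.
\item \textsc{LZ77 Parity}: take $\zero^L\one$, where $L$ is the largest power
of two below $N$. Change it to $\zero^a\one\zero^{L-a-1}\one$ with $L/2<a<L$.
The prefixes $\zero^a$ and $\zero^L$ have equally many phrases ($2$, or
$1+\log L$ without overlaps), and the rest now forms two phrases instead of
one.\qedhere
\end{itemize}
\end{proof}

\section{Sparse Anchors for Pattern Matching}\label{sec:anchors}

Fix an instance of \DM, and let $\ell=\floor{\frac1{20}\log N}$. A \emph{gram}
is a string of length $3\ell$. A \emph{context} is a string of length $4\ell$
whose $\ell+1$ grams are pairwise distinct. Given a total order on all grams,
let $H$ be the set of contexts whose smallest gram is their first or their last
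gram.

\subsection{Combinatorial Results}

\begin{lemma}\label{lm:few}
For every order on the grams, at most
$2^{5\ell}(2\ell)^{m/\ell}=N^{1/4+o(1)}$ strings of length $m$ have no substring
in $H$.
\end{lemma}
\begin{proof}
Let $P$ be such a string, and let $Z$ be a substring of $P$ of length $5\ell$.
Suppose that the $2\ell+1$ grams of $Z$ are pairwise distinct. The smallest one
has at least $\ell$ grams after it or at least $\ell$ before it. It is therefore
the first or last gram of a context in $Z$, and that context belongs to $H$.
This is impossible.

Hence $Z$ has equal grams at some offsets $0\le a<b\le2\ell$. The gram at offset
$b$ covers the middle fifth of $Z$. So every symbol of the middle fifth equals
the symbol $b-a$ positions before it.

Now cut $P$ into blocks of length $\ell$. A block with at least $2\ell$ symbols
on each side is determined by the preceding symbols and a distance in
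$[1\dd2\ell]$. There are at most $m/\ell=\bigO(1)$ such blocks, and fewer than
$5\ell$ symbols lie outside them.
\end{proof}

\subsection{Algorithms}

\begin{lemma}\label{lm:greedy}
In linear time, we can find an order on the grams for which the strings of $H$
have at most $2n/\ell$ occurrences in $T$ in total. In the same time, we can list
these occurrences and find a substring from $H$ in every pattern that has one.
\end{lemma}
\begin{proof}
The \emph{weight} of a context is its number of occurrences in $T$. We place the
grams one at a time, smallest first. A context is \emph{live} while none of its
grams has been placed. For an unplaced gram $u$, let $a(u)$ be the total weight
of the live contexts that begin or end with $u$. Let $b(u)$ be the total weight
of the live contexts that contain $u$.

Each live context is counted twice in $\sum_u a(u)$ and $\ell+1$ times in
$\sum_u b(u)$. So some unplaced $u$ satisfies $a(u)\le\frac2{\ell+1}b(u)$, and we
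place it next. The contexts that stop being live are exactly those whose smallest
gram is $u$. They have weight $b(u)$, and those in $H$ have weight $a(u)$. Summing
over all steps shows that $H$ has weight at most $\frac{2n}{\ell+1}$.

There are $2^{3\ell}$ steps, and each scans at most $2^{4\ell}$ contexts, so they
take $N^{7/20+o(1)}$ time. To compute the weights, take the fragments of $T$ of
length $5\ell$ that start at every $\ell$th position. Each accounts for the
occurrences starting at its first $\ell$ positions, and the last $\bigO(\ell)$
positions of $T$ are handled one by one. Only $2^{5\ell}\le N^{1/4}$ different
fragments are possible, so we count their multiplicities and examine each
different fragment once. Finally, we tabulate the occurrences of $H$ in all
strings of length $5\ell$. Then $T$ needs $\bigO(n/\ell)$ lookups, and each
pattern needs $\bigO(1)$.
\end{proof}

A \emph{relaxed instance} of \SN\ consists of $\bigO(N/\log N)$ points and
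queries, with repetitions allowed, for any common $m$ satisfying~\eqref{eq:m}.

\begin{proposition}\label{pr:anchors}
\DM\ can be solved in linear time given the answer to one relaxed instance, which
is itself constructed in linear time.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lm:greedy}. Call a position $c\in(m\dd n-m+1]$ an \emph{anchor}
if a string of $H$ occurs at $c$ or if $m$ divides $c$. For each anchor, create
the point $(T[c-m\dd c),T[c\dd c+m))$. For each pattern $P$, create queries
$(A,B)$ with $AB=P$ as follows.
\begin{itemize}
\item If $P$ has a substring in $H$, create one query, in which $B$ starts with
that substring.
\item Otherwise, create all $m$ queries with $B\ne\varepsilon$.
\end{itemize}
There are at most $2n/\ell+n/m$ points. The patterns are distinct, so by
Lemma~\ref{lm:few} there are at most $k+m\cdot N^{1/4+o(1)}$ queries. Both numbers
are $\bigO(N/\log N)$.

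If a query nests in a point, its pattern occurs in $T$. Conversely, suppose that
$P$ occurs at a position $i\in(m\dd n-2m+2]$. Then
$[i\dd i+m)\subseteq(m\dd n-m+1]$. In the first case above, $i+|A|$ is an anchor.
In the second, the multiple of $m$ in $[i\dd i+m)$ is an anchor. Either way, a
query of $P$ nests in the point of that anchor. The $\bigO(m)$ remaining starting
positions are checked by sorting their length-$m$ substrings together with the
patterns.
\end{proof}

\section{Equivalence of Dictionary Matching and String Nesting}\label{sec:equiv}

It remains to meet the exact input formats. One construction does this for both
problems.

\begin{proposition}\label{pr:format}
A relaxed instance can be solved in linear time plus $\bigO(1)$ calls to \SN. It
can also be solved in linear time plus $\bigO(1)$ calls to \DM.
\end{proposition}
\begin{proof}
The instances we produce have the following parameters:
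\begin{align*}
  \SN:\quad & k'=\floor{N/(6\log N)},\quad m'=2\floor{\log k'};\\
  \DM:\quad & n'=\floor{N/3},\quad k'=\floor{n'/\log n'},\quad m'=2\floor{\log n'}.
\end{align*}
In both cases the size is at most $N$, $k'\ge N/(10\log N)$, and
$m'=(2-o(1))\log N$. Let $d=\floor{\frac14\log N}$ and
$h=\lceil\frac12\log N\rceil$. We proceed in three steps.
\begin{enumerate}
\item \emph{Splitting.} Divide the points and the queries into $\bigO(1)$ groups
of at most $N/(10\log N)$ elements. Since $d\le m=\bigO(d)$, we can require each
group of queries to have an $L\in[0\dd m-d]$ with $L\le|A|\le L+d$ for all its
queries. We treat each combination of a point group and a query group separately.

\item \emph{Shortening.} Write each query as $(A'U,VB')$ and each point as
$(\cdots X'U,\,VY'\cdots)$, where
\[
  |U|=L,\qquad |V|=m-d-L,\qquad |X'|=|Y'|=d.
\]
Then $|A'|+|B'|=d$. Sort the strings $UV$ of all points and queries together, and
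replace each by its rank $c$ among the distinct ones, called its \emph{label}.
Queries become triples $(A',c,B')$, and points become triples $(X',c,Y')$. A query
nests in a point exactly when their labels agree, $A'$ is a suffix of $X'$, and
$B'$ is a prefix of $Y'$.

Remove duplicate triples. Add queries $(\zero^d,c,\varepsilon)$ until there are
$k'$ queries. If the target is \SN, also add points $(\zero^d,c,\zero^d)$ until
there are $k'$ points. Each added triple gets a new label, so it creates no
nesting. Fewer than $N\le2^{2h}$ labels are used.

\item \emph{Encoding.} Write each label as $c_1c_2$ with
$c_1,c_2\in\{\zero,\one\}^h$, and let
\[
  W_c=\zero\,\one^t\,\zero\,c_1\,\zero\,c_2\,\zero,\qquad t=m'-d-2h-4.
\]
Then $|W_c|=m'-d$ and $t=(\frac34-o(1))\log N>h\ge d$.

For \SN, output the points $(X'W_c,\,Y'\zero^{m'-d})$ and the queries
$(A'W_c,\,B')$. They are distinct, have the required lengths, and nest exactly
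when the triples do.

For \DM, output the patterns $A'W_cB'$, which have length $m'$. The text is the
concatenation of the blocks $X'W_cY'\zero$, padded with zeros to length $n'$. The
blocks fit, because their total length is at most $(m'+d+1)N/(10\log N)\le n'$.
In the text and the patterns, every run of ones other than the displayed
$\one^t$ has length at most $h<t$. So a pattern determines its triple, and the
patterns are distinct. For the same reason, an occurrence of a pattern must align
its $W_c$ with that of a block. Since $|A'|,|B'|\le d$, a pattern occurs exactly
when its triple nests in a point.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}]
By Lemma~\ref{lm:calls}, Propositions~\ref{pr:anchors} and~\ref{pr:format} give
$\DM\to\SN$. By~\eqref{eq:m}, an instance of \SN\ is a relaxed instance, so
Proposition~\ref{pr:format} also gives $\SN\to\DM$.
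\end{proof}

\section{Reducing Dictionary Matching to String Problems}\label{sec:strings}

\subsection{Preliminaries}

Cut the text into $\bigO(1)$ fragments of length at most $N/200$, with consecutive
fragments overlapping in $m-1$ symbols. Divide the dictionary into $\bigO(1)$
nonempty groups of total length at most $N/200$. It suffices to test each fragment
against each group. In this section, $T$ is one fragment, $n=|T|$, and
$P_1,\dots,P_k$ is one group. Thus $n+km\le N/100$. Let $n_i$ be the number of
occurrences of $P_i$ in $T$.

We use the \emph{marker} $M=\bits{100001}$ and the \emph{codewords}
$\gamma(\zero)=\bits{00100}$ and $\gamma(\one)=\bits{00110}$. A string $U$ is
encoded as
\[
  \enc{U}=M\,\gamma(U[1])\,M\,\gamma(U[2])\,M\cdots M\,\gamma(U[|U|])\,M .
\]
Let $C_i=\enc{P_i}$, so $|C_i|=11m+6$. A \emph{separator} is a string that is not
a codeword and has no run of exactly four zeros.

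\begin{lemma}\label{lm:code}
Let $S=g_0\enc{U_1}g_1\cdots\enc{U_s}g_s$, where all $g_j$ are separators. Every
occurrence of $\enc{P}$ in $S$ is the encoding of an occurrence of $P$ in some
$U_j$.
\end{lemma}
\begin{proof}
The marker begins and ends with $\one$, so each run of zeros in $S$ is a run of a
marker, a codeword, or a separator. Hence $M$ occurs only where it was written. An
occurrence of $\enc{P}$ therefore consists of consecutive written markers with
codewords between them. As no separator is a codeword, it lies within one
$\enc{U_j}$.
\end{proof}

All strings below have this form, with each $U_j$ equal to $T$ or to a pattern.
The patterns are distinct and equally long. So $C_i$ occurs only at its displayed
copies and at $n_i$ places in $\enc{T}$. When $\enc{T}$ stands between $\zero$ and
$\bits{0010}$, each of these $n_i$ occurrences is preceded by $\zero$ and followed
by $\bits{001}$. We write $\bigodot$ for concatenation.

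\subsection{Reducing Dictionary Matching to LZ77 Parity}

\begin{lemma}\label{lm:lz}
Let $G=\one^4\zero^5$ and
\[
  S=G\,\enc{T}\,\bits{0010}\cdot\bigodot_{i=1}^k\big(C_i\,\one\,C_i\,\bits{00}\big)
    \cdot G\cdot R,\qquad
  R=\zero\,C_1\,\zero\,C_2\cdots\zero\,C_k\,\zero .
\]
Let $S^-$ be $S$ without its last symbol. In both variants of LZ77,
$z(S)-z(S^-)$ is $0$ if some pattern occurs in $T$, and $1$ otherwise.
\end{lemma}
\begin{proof}
We first show that a phrase starts where $R$ starts. The substring $\zero\one^4$
first occurs at the second $G$ and the zero before it. No phrase contains this
whole occurrence, so some phrase starts at one of these four ones. That phrase
reaches the end of $G$, because $S$ begins with $G$. It goes no further, because
the next symbol completes the first occurrence of $\zero^6$.

The occurrences of $C_i$ before its copy in $R$ have the following surroundings:
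\[
  \zero\,C_i\,\one\ \ \text{(once)},\qquad
  \one\,C_i\,\bits{00}\ \ \text{(once)},\qquad
  \zero\,C_i\,\bits{00}\ \ \text{($n_i$ times)}.
\]
All of them end before $R$, so the two variants of LZ77 behave alike. In $R$, the
string $C_i$ is followed by $\bits{01}$ or by the final $\zero$, and
$C_i\bits{01}$ has no earlier occurrence. Two rules follow.
\begin{itemize}
\item A phrase starting at the zero before $C_i$ is $\zero C_i$ if $n_i=0$, and
$\zero C_i\zero$ if $n_i>0$.
\item A phrase starting at $C_i$ is $C_i\zero$.
\end{itemize}
Thus the phrases of $R$ are $\zero C_1,\zero C_2,\dots$ up to the first pattern
that occurs in $T$. From then on, each phrase includes the zero after its $C_i$.
So the last symbol of $S$ is a phrase by itself exactly when no pattern occurs.
Deleting the last symbol of a string only shortens or removes its last phrase,
which proves the claim.
\end{proof}

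\subsection{Reducing Dictionary Matching to RLBWT Size}

\begin{lemma}[Block swap]\label{lm:swap}
Let $S=UVWZ$ with all four parts nonempty, where $U$ and $V$ end with $\zero$ and
$W$ ends with $\one$. Suppose that $VWZ\prec WZ\prec Z$ are consecutive in the
sorted list of suffixes of $S$. Then the BWT of $S'=UWVZ$ is obtained from the BWT
of $S$ by changing the entries of these three suffixes from $\bits{001}$ to
$\bits{100}$.
\end{lemma}
\begin{proof}
Treat the positions of $S$ as tokens that move with their symbols when $V$ and $W$
are swapped. Add an end token for the empty suffix. Order the tokens by their
suffixes in $S$, so that the end token is the smallest. Let $x^+$ be the token
following $x$ in $S$. Any two tokens $x,y$ other than the end token satisfy
\begin{equation}\label{eq:order}
  x<y\iff S[x]<S[y],\ \text{ or }\ S[x]=S[y]\text{ and }x^+<y^+ .
\end{equation}

Let $x_V<x_W<x_Z$ be the first tokens of $V$, $W$, and $Z$. The swap changes only
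the successors of the last tokens of $U$, $V$, and $W$. They change from
$x_V,x_W,x_Z$ to $x_W,x_Z,x_V$. These three tokens are consecutive, so every
comparison with an unchanged successor keeps its outcome. Among the three last
tokens, only those of $U$ and $V$ carry the same symbol, and their successors stay
in the same order. Hence~\eqref{eq:order} remains true with successors taken
in $S'$.

By induction on the length of the shorter suffix, \eqref{eq:order} implies that
our order is also the suffix order of $S'$. The first and last tokens of the
string have not moved. Only $x_V,x_W,x_Z$ have new predecessors, and these carry
$\one,\zero,\zero$.
\end{proof}

We apply the lemma to the string
\begin{equation}\label{eq:S1}
  S_1=\zero\,\enc{T}\,\bits{0010}\cdot\bigodot_{i=1}^k
  \big(C_i\,\bits{010}\;C_i\,\bits{011}\;C_i\,\bits{101}\;
       C_i\,\bits{111}\;C_i\,\bits{000}\big).
\end{equation}
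The suffixes that begin with $C_i$ are consecutive in sorted order, and the three
symbols after $C_i$ arrange them as follows:
\begin{equation}\label{eq:table}
\begin{array}{l|cccccc}
  \text{occurrence of }C_i & \text{5th copy} & n_i\text{ in }\enc{T}
    & \text{1st copy} & \text{2nd copy} & \text{3rd copy} & \text{4th copy}\\\hline
  \text{followed by} & \bits{000} & \bits{001} & \bits{010} & \bits{011}
    & \bits{101} & \bits{111}\\
  \text{preceded by} & \one & \zero & \zero & \zero & \one & \one
\end{array}
\end{equation}

\begin{lemma}\label{lm:bwt}
Let $S_2$ be obtained from $S_1$ by swapping $C_i\bits{010}$ with $C_i\bits{011}$
for every $i$. Then $r(S_2)-r(S_1)=2\,|\{i:n_i>0\}|$.
\end{lemma}
\begin{proof}
Perform the swaps one at a time. The swap for $i$ does not affect
table~\eqref{eq:table} for any other pattern. By that table, Lemma~\ref{lm:swap}
applies with $V=C_i\bits{010}$ and $W=C_i\bits{011}$. It changes the BWT only in
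the range of $C_i$:
\[
  \one\,\zero^{n_i}\,\bits{001}\,\one
  \quad\longmapsto\quad
  \one\,\zero^{n_i}\,\bits{100}\,\one .
\]
The first and last symbols of the range stay the same. The left side has three
runs. The right side has three runs if $n_i=0$, and five otherwise.
\end{proof}

\subsection{Reducing Dictionary Matching to Batched ISA and LPF Queries}

\begin{lemma}\label{lm:batched}
Let $p_i$ and $q_i$ be the starting positions of the first and fifth copies of
$C_i$ in the string~\eqref{eq:S1}. Then
$\mathrm{ISA}_{S_1}[p_i]-\mathrm{ISA}_{S_1}[q_i]=n_i+1$. In both variants of LPF,
$\mathrm{LPF}_{S_1}[p_i]\ge|C_i|$ holds if and only if $n_i>0$.
\end{lemma}
\begin{proof}
The first claim can be read off~\eqref{eq:table}. For the second, the occurrences
of $C_i$ that start before $p_i$ are the $n_i$ occurrences in $\enc{T}$, and they
all end before $p_i$.
\end{proof}

\subsection{Reducing Dictionary Matching to Longest Common Factor}

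\begin{lemma}\label{lm:lcf}
The strings $\enc{T}$ and $C_1\one C_2\one\cdots\one C_k$ have a common substring
of length $11m+6$ if and only if some pattern occurs in $T$.
\end{lemma}
\begin{proof}
A substring of this length of the second string is either some $C_i$ or contains a
separator $\one$. In the latter case it also contains six symbols on one side of
the separator, and hence $M\one$ or $\one M$. Neither occurs in $\enc{T}$, where
markers are adjacent only to zeros. By Lemma~\ref{lm:code}, $C_i$ occurs in
$\enc{T}$ exactly when $n_i>0$.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem~\ref{th:strings}]
Each instance above has size at most $100(n+km)\le N$ and can be built in linear
time. Lemmas~\ref{lm:lz} and~\ref{lm:bwt} decide whether a pattern occurs using two
calls each. Lemmas~\ref{lm:batched} and~\ref{lm:lcf} use one call per problem. The
at most $2k$ queries of Lemma~\ref{lm:batched} fit in one batch, because
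$|S_1|\ge55km$ and $\log|S_1|\le\log N\le2m$. We fill the rest of the batch with
position $1$. Lemma~\ref{lm:calls} completes the proof.
\end{proof}

\section{Reducing String Nesting to Counting Inversions}\label{sec:inv}

\subsection{Combinatorial Results}

For a multiset $Z$ of points in the plane, let $I(Z)$ be the number of pairs
$(x,y),(x',y')$ in $Z$ with $x<x'$ and $y>y'$. Unions below keep multiplicities.

\begin{lemma}\label{lm:corners}
Consider a multiset $\mathcal P$ of points with odd coordinates and a multiset of
rectangles $[x_1,x_2]\times[y_1,y_2]$ with even corner coordinates. Let $Z^+$
consist of the corners $(x_1,y_2)$ and $(x_2,y_1)$ of all rectangles, and let
$Z^-$ consist of the corners $(x_1,y_1)$ and $(x_2,y_2)$. Then
\[
  I(\mathcal P\cup Z^+)-I(Z^+)-I(\mathcal P\cup Z^-)+I(Z^-)
\]
is twice the number of pairs formed by a rectangle and a point of $\mathcal P$
inside it.
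\end{lemma}
\begin{proof}
Pairs within $\mathcal P$, within $Z^+$, and within $Z^-$ cancel. Fix a point
$(x,y)\in\mathcal P$ and a rectangle. Let $s_i,t_j\in\{-1,1\}$ be the signs of
$x-x_i$ and $y-y_j$. The point and the corner $(x_i,y_j)$ form $(1-s_it_j)/2$
counted pairs. So the four corners contribute
\[
  \tfrac12(s_1t_1+s_2t_2-s_1t_2-s_2t_1)=\tfrac12(s_1-s_2)(t_1-t_2).
\]
This is $2$ if the point is inside the rectangle, and $0$ otherwise.
\end{proof}

\subsection{Algorithms}

\begin{proof}[Proof of Theorem~\ref{th:inv}]
By Proposition~\ref{pr:anchors} and Lemma~\ref{lm:calls}, it suffices to solve a
relaxed instance in linear time plus $\bigO(1)$ calls to \CI. Divide its points
and queries into $\bigO(1)$ nonempty groups of at most $N/(4w)$ elements, and treat
each combination of a point group and a query group separately.

Let $x$ and $y$ be the integers whose binary notations are the reverse of $X$ and
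the string $Y$. The string $A$ is a suffix of $X$ exactly when
$x\in[a\dd a+2^{m-|A|})$, where $a$ is written as the reverse of $A$ followed by
$m-|A|$ zeros. Likewise, $B$ is a prefix of $Y$ exactly when
$y\in[b\dd b+2^{m-|B|})$, where $b$ is written as $B\zero^{m-|B|}$. Hence $(A,B)$
nests in $(X,Y)$ exactly when
\[
  (2x+1,\,2y+1)\in[2a,\,2a+2^{m-|A|+1}]\times[2b,\,2b+2^{m-|B|+1}].
\]
By Lemma~\ref{lm:corners}, four values $I(Z)$ give the number of nestings.

To compute $I(Z)$, sort $Z$ lexicographically and list the ranks of the second
coordinates, starting from $0$ and giving equal coordinates equal ranks. The
resulting array has entries in $[0\dd|Z|)$ and exactly $I(Z)$ inversions. Since
$|Z|\le3N/(4w)$, it is a valid instance of size $(|Z|+1)w\le N$. All coordinates
and counts have $\bigO(\log N)$ bits, so the work outside the calls is linear.
\end{proof}

\end{document}
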